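\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\lpr}{$\lambda\Pi/{\equiv}$}
\newcommand{\TYPE}{\mathtt{TYPE}}
\newcommand{\KIND}{\mathtt{KIND}}
\newcommand{\El}{\mathit{El}}
\newcommand{\lra}{\hookrightarrow}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wf}{\ \mathrm{wf}}
\newcommand{\tpi}[3]{\Pi #1\,{:}\,#2,#3}
\newcommand{\tabs}[3]{\lambda #1\,{:}\,#2,#3}

\title{A short proof of the fragment theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fragment theorem of Blanqui, Dowek, Grienenberger, Hondet, and Thir\'e
says that, in the $\lambda\Pi$-calculus modulo theory, a derivable judgement
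written with the symbols of a sub-theory is derivable in this sub-theory.
We give a simpler proof, under the same hypotheses. It keeps track of types
only up to conversion, so that the conversion rule needs no argument, and
what remains is one lemma and two short cases.
\end{abstract}

\section{Introduction}

The $\lambda\Pi$-calculus modulo theory (\lpr) \cite{CD07} is the logical
framework obtained by adding rewriting rules to the $\lambda\Pi$-calculus
\cite{HHP93}. In this framework, Blanqui, Dowek, Grienenberger, Hondet, and
Thir\'e \cite{BDGHT21,BDGHT23} have assembled a single theory, $\cU$, that
has Predicate logic, Simple type theory, and the Calculus of constructions
among its sub-theories. Their fragment theorem \cite[Theorem~4.5]{BDGHT23}
is what makes this construction modular: to know that a proof belongs to a
sub-theory, it suffices to inspect the symbols of the proof, of its
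statement, and of its context.

Their proof, the only one we know of, is an induction on derivations in
which the type found in the sub-theory is required, at every step, to be a
\emph{reduct} of the original type. Maintaining this requirement takes three
separate arguments, for abstraction, application, and conversion.

We also use induction on derivations, but on a weaker statement: the type
found need only be \emph{convertible} to the original one. This has two
effects. First, the case of conversion disappears. Second, in an
application, the induction hypothesis on the function is available at every
convertible product, and we can choose the product whose domain is the type
already found for the argument. There are then no longer two reducts of the
domain to join, no typing of a product to invert, and no function to retype.
A single lemma, the only place where confluence and subject reduction are
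used, serves the whole induction and recovers the reduct at the end.

Section~\ref{sec-lp} fixes the framework. Section~\ref{sec-sub} contains the
proof of the theorem and of its corollary. Section~\ref{sec-ex} illustrates
the proof in $\cU$ and explains why one of the conventions on rules is
needed.

The definitions and the statements of Theorem~\ref{th-frag} and
Corollary~\ref{cor-frag} are due to \cite{BDGHT21,BDGHT23}, and our case of
abstraction is essentially theirs. Statements of this shape go back to the
proofs of strengthening by Luo \cite{Luo90} and by Geuvers and Nederhof
\cite{GN91}. That the types of a term are closed under reduction is
classical for a single system \cite{Bar92,Fel22}, and reducing a type only
when a sort or a product is needed is the usual practice of type-checking
algorithms \cite{BJMP94}. Combinations of theories are studied further in
Grienenberger's thesis \cite{Gri25}, whose text we have not compared with
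ours.

\section{The $\lambda\Pi$-calculus modulo theory}\label{sec-lp}

Terms are built from constants $c$ and variables $x$ by the grammar
\[
t,u,A,B \;=\; c \mid x \mid \TYPE \mid \KIND \mid \tpi{x}{A}{B}
\mid \tabs{x}{A}{t} \mid t~u .
\]
The letter $s$ ranges over the two sorts $\TYPE$ and $\KIND$, and $(u/x)B$
denotes substitution. A signature $\Sigma$ assigns closed terms to
constants, and a context $\Gamma$ assigns terms to variables. We write
$\Lambda(\Sigma)$ for the set of terms all of whose constants are declared
in $\Sigma$, and extend this notation to contexts and rules.

A rewriting rule has the form $c~\ell_1 \ldots \ell_n \lra r$. Given a set
$\cR$ of rules, a step of $\lra_{\beta\cR}$ contracts a $\beta$-redex or an
instance of a rule, anywhere in a term. The equivalence generated by these
steps is the conversion $\equiv_{\beta\cR}$. Since left-hand sides are
headed by constants, sorts are irreducible and products reduce only
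componentwise.

We make three conventions, on which the proof in \cite{BDGHT23} also relies:
no name is declared twice in a signature or in a context, the free variables
of the right-hand side of a rule occur in its left-hand side, and no rule
contains $\KIND$.

Figure~\ref{fig-rules} defines the judgements $\Gamma \vdash t:A$ and
$\vdash \Gamma \wf$ (``$\Gamma$ is well-formed'').

\begin{figure}[ht]
\begin{gather*}
\frac{}{\vdash [\,] \wf}\ \text{(empty)}
\qquad
\frac{\Gamma \vdash A:s}{\vdash \Gamma,x:A \wf}\ \text{(decl)}
\qquad
\frac{\vdash \Gamma \wf}{\Gamma \vdash \TYPE:\KIND}\ \text{(sort)}
\\[2mm]
\frac{\vdash \Gamma \wf \qquad \vdash A:s}{\Gamma \vdash c:A}\
\text{(const)}\ \ c:A \in \Sigma
\qquad
\frac{\vdash \Gamma \wf}{\Gamma \vdash x:A}\ \text{(var)}\ \ x:A \in \Gamma
\\[2mm]
\frac{\Gamma \vdash A:\TYPE \qquad \Gamma,x:A \vdash B:s}
     {\Gamma \vdash \tpi{x}{A}{B}:s}\ \text{(prod)}
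\\[2mm]
\frac{\Gamma \vdash A:\TYPE \qquad \Gamma,x:A \vdash B:s \qquad
      \Gamma,x:A \vdash t:B}
     {\Gamma \vdash \tabs{x}{A}{t}:\tpi{x}{A}{B}}\ \text{(abs)}
\\[2mm]
\frac{\Gamma \vdash t:\tpi{x}{A}{B} \qquad \Gamma \vdash u:A}
     {\Gamma \vdash t~u:(u/x)B}\ \text{(app)}
\\[2mm]
\frac{\Gamma \vdash t:A \qquad \Gamma \vdash B:s}{\Gamma \vdash t:B}\
\text{(conv)}\ \ A \equiv_{\beta\cR} B
\end{gather*}
\caption{Typing in \lpr{}, relative to $\Sigma$ and $\cR$.\label{fig-rules}}
\end{figure}

\begin{defi}[System, theory]
A signature $\Sigma$ and a set $\cR$ of rules in $\Lambda(\Sigma)$ form a
\emph{system}. The system is \emph{confluent} when $\lra_{\beta\cR}$ is
confluent on $\Lambda(\Sigma)$. A \emph{theory} is a confluent system in
which $\Gamma \vdash \theta\ell:A$ implies $\Gamma \vdash \theta r:A$, for
every rule $\ell \lra r$ and every substitution $\theta$ in
$\Lambda(\Sigma)$.
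\end{defi}

In a confluent system, two convertible terms of $\Lambda(\Sigma)$ have a
common reduct. (A conversion between them can be kept within
$\Lambda(\Sigma)$, by replacing the undeclared constants with $\TYPE$.)
We need three standard facts, each about a single system.

\begin{prop}\label{prop-basic}
Suppose that $\Gamma \vdash t:A$ in a system $(\Sigma,\cR)$.
\begin{itemize}
\item[(a)] $\Gamma$, $t$, and $A$ are in $\Lambda(\Sigma)$, and $\KIND$ does
  not occur in $t$.
\item[(b)] Unless $A$ is $\KIND$, there is a sort $s$ with
  $\Gamma \vdash A:s$.
\item[(c)] If the system is a theory and $t \lra_{\beta\cR}^* u$, then
  $\Gamma \vdash u:A$.
\end{itemize}
\end{prop}

Fact (a) is preserved by each rule of Figure~\ref{fig-rules}, by inspection.
Facts (b) and (c) are type correctness and subject reduction; see
\cite{Bla01} and \cite[Sections~2 and~3]{Bla20}. They are taken without
proof in \cite{BDGHT23} as well. We refer to the three facts by their
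letters.

\section{Sub-theories}\label{sec-sub}

A judgement may be written with the symbols of a sub-theory while its
derivation is not, because (conv) can introduce a type with other symbols,
which then spreads through (abs) and (app). But (conv) does not change the
conversion class of the type. We therefore follow this class, and choose a
representative only when a rule asks for one.

\subsection{Fragments}

\begin{defi}[Fragment, sub-theory]
Consider two systems with $\Sigma_1 \subseteq \Sigma_0$ and
$\cR_1 \subseteq \cR_0$. We call $(\Sigma_1,\cR_1)$ a \emph{fragment} of
$(\Sigma_0,\cR_0)$ when
\begin{itemize}
\item the types declared in $\Sigma_1$ lie in $\Lambda(\Sigma_1)$, and
\item each rule of $\cR_0$ whose left-hand side lies in $\Lambda(\Sigma_1)$
  belongs to $\cR_1$, so that its right-hand side lies in
  $\Lambda(\Sigma_1)$ too.
\end{itemize}
A \emph{sub-theory} is a fragment that is a theory.
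\end{defi}

For the rest of this section, $(\Sigma_0,\cR_0)$ is a confluent system,
$(\Sigma_1,\cR_1)$ is a sub-theory of it, and $\vdash_0$ and $\vdash_1$ are
their typing relations. All terms are in $\Lambda(\Sigma_0)$, and those in
$\Lambda(\Sigma_1)$ are called \emph{pure}. The symbols $\lra$ and $\equiv$,
and the word ``reduct'', refer to $\beta\cR_0$.

A rule that applies within a pure term has a pure left-hand side, so it is
in $\cR_1$, and the result of the step is pure. The result of a $\beta$-step
is pure too. Hence, as observed in \cite{BDGHT23},
\begin{equation}\label{eq-pure}
\text{if $A$ is pure and $A \lra^* B$, then $A \lra_{\beta\cR_1}^* B$.}
\tag{$*$}
\end{equation}

\subsection{Typing up to conversion}

\begin{defi}
We write $\Gamma \Vdash t:D$ when $\Gamma \vdash_1 t:A$ for some
$A \equiv D$.
\end{defi}

Here $D$ need not be pure, nor even typable, and it can be replaced with any
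convertible term.

\begin{lem}[Choice of a type]\label{lem-choice}\leavevmode
\begin{enumerate}
\item If $\Gamma \vdash_1 t:A$ and $A \lra^* B$, then $\Gamma \vdash_1 t:B$.
\item If $\Gamma \Vdash t:D$, then $\Gamma \vdash_1 t:D'$ for some reduct
  $D'$ of $D$. In particular, $\Gamma \Vdash t:s$ implies
  $\Gamma \vdash_1 t:s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $A$ is $\KIND$, so is $B$. Otherwise $\Gamma \vdash_1 A:s$ by (b).
Since $A$ is pure by (a), we have $A \lra_{\beta\cR_1}^* B$ by
\eqref{eq-pure}. So $\Gamma \vdash_1 B:s$ by (c), and (conv) applies.

(2) Take $A \equiv D$ with $\Gamma \vdash_1 t:A$, and apply (1) to a common
reduct $D'$ of $A$ and $D$. The only reduct of a sort is itself.
\end{proof}

\subsection{The fragment theorem}

\begin{thm}\label{th-frag}
Assume that $\Gamma$ and $t$ are pure.
\begin{itemize}
\item If $\Gamma \vdash_0 t:D$, then $D$ has a pure reduct $D'$ such that
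  $\Gamma \vdash_1 t:D'$.
\item If $\vdash_0 \Gamma \wf$, then $\vdash_1 \Gamma \wf$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{lem-choice}(2) and (a), the conclusion of the first item can
be weakened to $\Gamma \Vdash t:D$. We prove this weaker statement and the
second item together, by induction on the derivation. The notation for the
premises is that of Figure~\ref{fig-rules}.

\begin{itemize}
\item Rule (app). The induction hypothesis gives $\Gamma \vdash_1 u:A_1$ for
some $A_1 \equiv A$. It also gives $\Gamma \Vdash t:\tpi{x}{A}{B}$, which is
the same as $\Gamma \Vdash t:\tpi{x}{A_1}{B}$. By
Lemma~\ref{lem-choice}(2), $\Gamma \vdash_1 t:\tpi{x}{A_2}{B_2}$ with
$A_1 \lra^* A_2$ and $B \lra^* B_2$. By Lemma~\ref{lem-choice}(1),
$\Gamma \vdash_1 u:A_2$. So $\Gamma \vdash_1 t~u:(u/x)B_2$, and this type is
convertible to $(u/x)B$.

\item Rule (abs). As $A$ and $t$ are pure, the induction hypothesis and
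Lemma~\ref{lem-choice}(2) give $\Gamma \vdash_1 A:\TYPE$ and
$\Gamma,x:A \vdash_1 t:B'$ with $B \lra^* B'$. The sort $\KIND$ occurs
neither in the typable term $B$, by (a), nor in a rule, so $B' \neq \KIND$.
Then (b) supplies the missing premise $\Gamma,x:A \vdash_1 B':s'$. So
$\Gamma \vdash_1 \tabs{x}{A}{t}:\tpi{x}{A}{B'}$, and this type is
convertible to $\tpi{x}{A}{B}$.

\item Rule (conv). The induction hypothesis on the first premise is already
the conclusion.

\item The six other rules. Each premise is of the form
$\vdash_0 \Delta \wf$ or $\Delta \vdash_0 C:s$, with $\Delta$ and $C$ pure.
(For (const), $c$ is pure, so $c:A$ is its declaration in $\Sigma_1$, and
$A$ is pure.) By the induction hypothesis and Lemma~\ref{lem-choice}(2),
these premises hold unchanged in the sub-theory, where the same rule
applies. \qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{cor-frag}
If $\Gamma$, $t$, and $D$ are pure and $\Gamma \vdash_0 t:D$, then
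$\Gamma \vdash_1 t:D$.
\end{cor}

\begin{proof}
The theorem gives $\Gamma \vdash_1 t:D'$ with $D \lra^* D'$. If $D$ is
$\KIND$, so is $D'$. Otherwise $\Gamma \vdash_0 D:s$ by (b), hence
$\Gamma \vdash_1 D:s$ by the theorem again. Since
$D' \equiv_{\beta\cR_1} D$ by \eqref{eq-pure}, (conv) applies.
\end{proof}

\section{Examples}\label{sec-ex}

\subsection{The theory $\cU$}

The rules of $\cU$, listed in \cite[Section~3]{BDGHT23}, obey our
conventions. Together with $\beta$, they form an orthogonal combinatory
reduction system, and such systems are confluent \cite{KOR93}. So
Corollary~\ref{cor-frag} holds for every sub-theory of $\cU$. That all the
fragments of $\cU$ are theories is a separate verification on these
particular rules \cite[Theorem~4.7]{BDGHT23}, which we neither use nor
repeat.

For instance, $\cU$ has a type $I$ and a rule $\El~\iota \lra I$, and the
declaration $I:\TYPE$, with no rules, is a sub-theory. In the context
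$f:I \to I,\ z:I$, one can derive $f~z:\El~\iota$ in $\cU$ from
$f:\El~\iota \to \El~\iota$ and $z:\El~\iota$. The case (app) first finds
the type $I$ for $z$. It then considers $f$ at the type $I \to \El~\iota$,
obtains the reduct $I \to I$, and derives $f~z:I$ in the sub-theory.

\subsection{A rule containing $\KIND$}

The convention that no rule contains $\KIND$ appears in \cite{BDGHT23}
within the proof of the theorem. It cannot simply be dropped. Take again the
theory reduced to $I:\TYPE$, and extend it with $K:\TYPE$ and
$K \lra \KIND$. The extension is orthogonal, hence confluent. It derives
$x:I \vdash_0 \TYPE:K$ by (conv), and then
\[
\vdash_0 \tabs{x}{I}{\TYPE} : I \to K .
\]
To type this pure term in the sub-theory, (abs) would require a typable type
$B$ for $\TYPE$. Such a $B$ would be $\beta$-convertible to $\KIND$, so it
would reduce to $\KIND$, against (a) and (c).

Our proof uses this convention only in the case (abs), to know that a
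typable term does not reduce to $\KIND$. When $(\Sigma_0,\cR_0)$ is itself a
theory, this follows from (a) and (c), and the convention is superfluous.

\section{Conclusion}

The fragment theorem thus amounts to the observation that typing in a
sub-theory, taken up to conversion, is closed under the typing rules of the
whole system for pure contexts and terms. Only abstraction and application
call for an argument. The proof takes from the literature nothing that the
original one does not, and, like it, assumes neither termination nor
preservation of typing in the larger system.

\end{document}
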